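\documentclass[10pt]{scrarticle}

\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\FF{\mathbb F}
\newcommand\CC{\mathbb C}
\newcommand\eps{\varepsilon}
\newcommand\bg{\bar\gamma}
\newcommand\be{\mathbf e}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{deftn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\title{A Riemann hypothesis for the exceptional zeros\\of Pellarin's $L$-series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\setcounter{tocdepth}{1}

\begin{abstract}
We prove that the exceptional zeros of the Pellarin series
$\sum_a a^N/a(t)$ over $\FF_q[\theta]$ are simple, lie in
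$\FF_p(\!(1/\theta)\!)$ and have pairwise distinct absolute values, for every
power $q$ of the prime $p$. This solves a problem of Anglès, Ngo Dac and
Tavares Ribeiro, who treated the case $q=p$. The class formula realizes these
zeros as eigenvalues on a class module. We expand the characteristic
polynomial over families of nonintersecting paths and show that every edge of
its Newton polygon has length one.
\medskip

\noindent
\textsc{MSC~2020.} Primary 11M38; Secondary 11G09, 11R58.
\end{abstract}

\tableofcontents

\bigskip

The Riemann hypothesis for the Goss zeta function of $\FF_q[\theta]$ says that
its zeros are simple and lie in $\FF_q(\!(1/\theta)\!)$. It was proved for
prime $q$ by Wan~\cite{wan} and Diaz-Vargas~\cite{DV}, and for all $q$ by
Sheats~\cite{sheats}, with a much harder combinatorial argument.
In~\cite{ANT}, Anglès, Ngo Dac and Tavares Ribeiro found the same phenomenon
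for the $L$-series introduced by Pellarin~\cite{pellarin}. They established it
when $q$ is prime and left the general case as an open problem. The purpose of
this article is to solve that problem.

Let $q=p^b$ with $p$ prime. We set $A=\FF_q[\theta]$ and $K=\FF_q(\theta)$. We
denote by $\CC_\infty$ the completion of an algebraic closure of
$\FF_q(\!(1/\theta)\!)$, and by $\deg$ the extension to $\CC_\infty$ of the
degree in $\theta$. We fix a positive integer $N\equiv 1\pmod{q-1}$, with
expansion $N=\sum_l n_lq^l$ in base $q$, and we define $s$ and $r$ by
\[
s=\sum_l n_l=(q-1)r+q .
\]
We assume that $r\geq 1$, since there are no exceptional zeros otherwise.
The series
\[
\mathcal L_N(t)=\sum_{d\geq 0}\ \sum_{\substack{a\in A \text{ monic}\\ \deg a=d}}
\frac{a^N}{a(t)}
\]
converges for $t\in\CC_\infty$ with $\deg t>0$. By \cite[\S 2.2]{ANT}, which
builds on \cite{AP,APT}, it factors as
\begin{equation}
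\label{eq:factor}
\mathcal L_N(t)=\frac{B_N(t)}{t^r}\cdot\prod_{i\geq 1}\big(1-t^{1-q^i}\big)^{-1}
\cdot\prod_{i\geq 0}\prod_l\Big(1-\frac{\theta^{q^l}}{t^{q^i}}\Big)^{n_l},
\end{equation}
where $B_N(t)\in\FF_p[\theta][t]$ is monic of degree $r$ (it is written
$B_N(\theta,t)$ in~\cite{ANT}). The last product vanishes at the points
$\theta^{q^i}$ with $i\in\mathbb Z$ and $q^i\leq N$. The other zeros of
$\mathcal L_N$ are called \emph{exceptional}. They are roots of $B_N$, with the
same multiplicities.

The polynomial $B_N$ has two arithmetic meanings. Its value at $\theta^{q^d}$,
for $q^d>N$, is the Bernoulli--Carlitz number of index $q^d-N$ up to an
explicit factor. It is also the characteristic polynomial of $t$ acting on a
class module in the sense of Taelman~\cite{taelman}. Our result reads as
follows.

\begin{thm*}
For every prime power $q$ and every $N$ as above, the $r$ roots of $B_N$ in
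$\CC_\infty$ have pairwise distinct positive degrees. In particular, they are
simple and belong to $\FF_p(\!(1/\theta)\!)$, and the same is true of all the
exceptional zeros of $\mathcal L_N$.
\end{thm*}

It follows that the class module in question is cyclic and semisimple over
$K[t]$.

The proof for $q=p$ in~\cite{ANT} expands $\mathcal L_N$ into power sums and
uses the techniques of Diaz-Vargas and Sheats. In that case, the degree of
every root exceeds the largest power of $p$ occurring in $N$, and it is
dictated by the Frobenius part of the action of $t$ on the class module.
For $q\neq p$, this Frobenius part may have a large kernel, and roots of a new
kind appear. When $q=4$ and $N=682$, for instance, the two roots have degrees
$640$ and $40$ (see Remark~\ref{rem:example}). Most of our work is devoted to
these small roots.

We start from the class formula and do not use power sums. In
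Section~\ref{sec:paths}, we write $B_N$ as a sum over families of
nonintersecting paths, which turns the theorem into a uniqueness statement for
an optimization problem. In Section~\ref{sec:moves}, we describe a few ways of
modifying a family and estimate their cost. In Section~\ref{sec:proof}, we
compare two optimal families by looking at the largest digit of $N$ on which
they disagree.

Several ingredients are borrowed. Sorting the $p$-adic digits by their
position modulo $b$, and encoding their numbers by expressions of the form
$p\gamma_{j+1}-\gamma_j$, goes back to Sheats~\cite{sheats}. Splitting the
$q$-Frobenius into $b$ steps inside a determinant is also the approach of
Kramer-Miller and Upton~\cite{KU} to the zeta function of ordinary curves.
The use of nonintersecting paths to expand minors is
classical~\cite{lindstrom,GV}. We do not use Sheats's theorem itself: apart
from \eqref{eq:factor} and Theorem~\ref{thm:classformula}, the article is
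self-contained.

\section{The class module and its characteristic polynomial}
\label{sec:paths}

\subsection{The class formula}

Let $\varphi$ be the continuous endomorphism of the $K$-algebra
$K(\!(1/t)\!)$ which takes $t$ to $t^q$. We consider the Drinfeld module
given by
\[
\phi_t=t+\Pi\,\varphi,\qquad \Pi=\prod_l\big(\theta^{q^l}-t\big)^{n_l}.
\]
Its exponential
\[
\exp_\phi=\sum_{i\geq 0}\ \prod_{h=0}^{i-1}
\frac{\varphi^h(\Pi)}{t^{q^i}-t^{q^h}}\cdot\varphi^i
\]
is a $K$-linear endomorphism of $K(\!(1/t)\!)$ satisfying
$\exp_\phi\circ\, t=\phi_t\circ\exp_\phi$. The \emph{class module} $H$ is the
quotient of $K(\!(1/t)\!)$ by the sum of $K[t]$ and the image of $\exp_\phi$.
We need the following consequence of the class formula, for which we refer
to~\cite{APT} and \cite[\S 3.3]{ANT}.

\begin{thm}
\label{thm:classformula}
The $K$-vector space $H$ is finite-dimensional, and the characteristic
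polynomial of $\phi_t$ acting on $H$ is $B_N$.
\end{thm}

We define $\pi_k\in\FF_p[\theta]$, for $k\in\mathbb Z$, by
$\prod_l(1-\theta^{q^l}X)^{n_l}=\sum_k\pi_kX^k$.

\begin{lem}
\label{lem:matrix}
The classes of $f_u=t^{u-r-1}$, for $1\leq u\leq r$, form a basis of $H$.
In $H$, we have $f_{r+1}=0$ and
\[
\phi_t(f_u)=f_{u+1}-\sum_{v=0}^{r-1}\pi_{qu-v}\,f_{v+1}.
\]
\end{lem}

\begin{proof}
As $(-1)^s=-1$ in $\FF_p$, we have $\Pi=-\sum_k\pi_kt^{s-k}$. Using
$q(r+1)-s=r$, we find that the displayed formula holds in $K(\!(1/t)\!)$ for
all $u\in\mathbb Z$, with $v$ running over $\mathbb Z$. It remains to see that
the image of $\exp_\phi$ is $\mathcal N=t^{-r-1}K[\![1/t]\!]$.

The formula shows that $\phi_t(\mathcal N)\subset\mathcal N$; for $u=0$, the
two terms in $f_1$ cancel. If $f\in\mathcal N$ has degree $-m$ in $t$, then
the term of index $i\geq 1$ of $\exp_\phi(f)$ has degree
\[
-m+(q^i-1)\Big(\frac s{q-1}-m\Big)-iq^i<-m ,
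\]
because $m\geq r+1$. Hence $\exp_\phi(\mathcal N)=\mathcal N$, and
$\exp_\phi(t^k\mathcal N)=\phi_t^k(\mathcal N)\subset\mathcal N$ for all
$k\geq 0$.
\end{proof}

\begin{rem}
\label{rem:example}
Take $q=4$ and $N=682=2+8+32+128+512$, so that $r=2$.
Lemma~\ref{lem:matrix} gives $B_N=t^2+\sigma_2t+\sigma_4$, where $\sigma_i$ is
the $i$-th elementary symmetric function of $\theta^2$, $\theta^8$,
$\theta^{32}$, $\theta^{128}$, $\theta^{512}$. The roots have degrees $640$
and $40$. The matrix $(\pi_{qu-v})$ has rank one.
\end{rem}

\subsection{Digits and paths}

We write $N$ as a sum of powers of $p$, each of them occurring at most $p-1$
times. The terms of this sum, counted with multiplicity, are the
\emph{digits} of $N$. The \emph{colour} of a digit $p^e$ is the residue of $e$
modulo $b$, taken in $\{0,\ldots,b-1\}$. We list the digits of colour $j$ as
\[
d_j(1)\geq d_j(2)\geq\cdots\geq d_j(a_j),
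\]
and we set $d_j(\ell)=0$ for $\ell>a_j$. The function
$g_j(\ell)=d_j(1)+\cdots+d_j(\ell)$, defined for $\ell\geq 0$, is
nondecreasing and concave. We have $s=\sum_ja_jp^j$. The following facts are
immediate.

\begin{lem}
\label{lem:digits}
\leavevmode
\begin{itemize}
\item[(i)] We have $d_j(\ell+p-1)\leq d_j(\ell)/q$ for all $\ell\geq 1$.
\item[(ii)] The sum of all the digits smaller than $p^e$ is smaller than $p^e$.
\item[(iii)] If $k$ digits have pairwise distinct colours and are at most $D$,
their sum is at most $\frac p{p-1}(1-p^{-k})D$.
\end{itemize}
\end{lem}

We define integers $R_b,\ldots,R_0$ by $R_b=r+1$ and $R_j=pR_{j+1}-a_j$. Then
$R_0=r$, so that all of them are positive.

\begin{deftn}[Paths]
Let $[j',j'']\subset[0,b]$ be an interval of integers, whose elements we call
\emph{levels}. A \emph{path} on $[j',j'']$ is a sequence of integers
$\gamma=(\gamma_j)_{j'\leq j\leq j''}$ such that $0\leq\gamma_j<R_j$ and
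\[
\ell_j(\gamma):=p\gamma_{j+1}-\gamma_j\geq 0\qquad(j'\leq j<j'').
\]
It is \emph{proper} if $\ell_j(\gamma)\leq a_j$ for all these $j$. We say that
$\gamma$ \emph{keeps} the first $\ell_j(\gamma)$ terms of the sequence $d_j$.
Its \emph{weight} and its \emph{next term} in colour $j$ are
\[
w(\gamma)=\sum_jg_j\big(\ell_j(\gamma)\big)
\qquad\text{and}\qquad
\nu_j(\gamma)=d_j\big(\ell_j(\gamma)+1\big).
\]
A \emph{family} is a finite sequence of paths $(\gamma^n)_n$ on the same
interval such that $\gamma^n_j<\gamma^{n+1}_j$ for all $n$ and $j$. Its weight
is the sum of the weights of its paths. An integer in $[0,R_j-1]$ which is not
one of the $\gamma^n_j$ is a \emph{vacancy} at level $j$.
\end{deftn}

Observe that a path which vanishes at some level vanishes at all smaller
levels.

\begin{deftn}[Configurations]
A \emph{configuration} is a family $C=(\gamma^1,\ldots,\gamma^k)$ of paths on
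$[0,b]$, possibly empty, such that
\begin{equation}
\label{eq:interlace}
\gamma^1_0<\gamma^1_b\leq\gamma^2_0<\gamma^2_b\leq\cdots\leq\gamma^k_0<\gamma^k_b .
\end{equation}
Its \emph{size} is $|C|=\sum_n(\gamma^n_b-\gamma^n_0)$. It is \emph{proper} if
all its paths are, and \emph{short} if $\gamma^n_b=\gamma^n_0+1$ for all $n$.
\end{deftn}

\begin{prop}
\label{prop:expansion}
There are polynomials $P_C\in\FF_p[\theta]$ of degree exactly $w(C)$ such that
\[
B_N(t)=\sum_CP_C\,t^{r-|C|},
\]
the sum being over all proper configurations.
\end{prop}

\begin{proof}
Let $\pi_{j,\ell}$ be the coefficient of $X^\ell$ in
$\prod_{h=1}^{a_j}(1-\theta^{d_j(h)}X)$. For $0\leq\ell\leq a_j$, it has
degree $g_j(\ell)$: up to sign, the coefficient of $\theta^{g_j(\ell)}$ is a
binomial coefficient $\binom mh$ with $0\leq h\leq m<p$. Since we are in
characteristic $p$, we have
\[
\sum_k\pi_kX^k=\prod_{j=0}^{b-1}\ \sum_\ell\pi_{j,\ell}X^{p^j\ell}.
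\]
Hence the matrix $(\pi_{qu-v})$, with rows $0\leq v<r$ and columns
$1\leq u\leq r$, is the product $M_0M_1\cdots M_{b-1}$ of the matrices
$M_j=(\pi_{j,pu-v})_{v,u}$. The rows of $M_j$ can be restricted to
$0\leq v<R_j$, because this condition and $0\leq pu-v\leq a_j$ imply
$0\leq u<R_{j+1}$.

Let $T$ be the matrix whose entry of index $(u,v)$ is $t^{v-u}$ if $v<u$, and
$0$ otherwise. It represents the inverse of $t-S$, where $S$ is the nilpotent
map $f_u\mapsto f_{u+1}$. Theorem~\ref{thm:classformula},
Lemma~\ref{lem:matrix} and the Cauchy--Binet formula give
\[
t^{-r}B_N(t)=\det(1+TM_0\cdots M_{b-1})
=\sum_{I_0,\ldots,I_b}\det T[I_b,I_0]\cdot\prod_{j=0}^{b-1}\det M_j[I_j,I_{j+1}],
\]
where $I_0,\ldots,I_b$ are index sets of the same cardinality. Write
$I_j=\{\gamma^1_j<\cdots<\gamma^k_j\}$. After rescaling its rows and columns,
the matrix $T[I_b,I_0]$ has rows of the form $(1,\ldots,1,0,\ldots,0)$. Its
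determinant is therefore $t^{-\sum_n(\gamma^n_b-\gamma^n_0)}$ if
\eqref{eq:interlace} holds, and $0$ otherwise.

Now consider a nonzero term in the expansion of $\det M_j[I_j,I_{j+1}]$ whose
permutation has an inversion. It matches $v$ with $u'$ and $v'$ with $u$,
where $v<v'$ and $u<u'$. Removing the inversion replaces the pair of indices
\begin{equation}
\label{eq:uncross}
(pu-v',\ pu'-v)\qquad\text{by}\qquad(pu-v,\ pu'-v').
\end{equation}
The new indices lie between the old ones, so the term remains nonzero. Its
degree increases by
\[
\sum_{h=1}^{v'-v}\big(d_j(pu-v'+h)-d_j(pu'-v'+h)\big),
\]
which is positive by Lemma~\ref{lem:digits}.(i). Thus the minor is nonzero if
and only if its diagonal term is, and then both have the same degree. The
proposition follows.
\end{proof}

\subsection{Reduction to an optimization problem}

Given a real number $z>0$, we set $w_z(C)=w(C)-z|C|$. We say that $C$ is
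\emph{optimal} if it is proper and maximizes $w_z$ among proper
configurations. The rest of the article is devoted to the next statement.

\begin{thm}
\label{thm:optimal}
For every $z>0$, there is either a single optimal configuration, or exactly
two, whose sizes differ by $1$. If $z<1$, every optimal configuration has size
$r$.
\end{thm}

\begin{proof}[Proof of the main theorem, assuming Theorem~\ref{thm:optimal}]
Write $B_N=\sum_ib_it^{r-i}$ and let $\xi_1,\ldots,\xi_r$ be its roots. When
the optimal configuration is unique, no cancellation affects its contribution
in Proposition~\ref{prop:expansion}, and we get
\[
\sum_{i=1}^r\max(z,\deg\xi_i)=\max_i\big(\deg b_i+(r-i)z\big)
=rz+\max_{C\text{ proper}}w_z(C).
\]
This holds for all but finitely many $z>0$, hence for all $z>0$ by continuity.
The right-hand side is a piecewise linear function of $z$. Its slope is $0$
for $z<1$, it is $r$ for large $z$, and it jumps by exactly $1$ at each break
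point. So the $\deg\xi_i$ are positive and pairwise distinct. All the edges of
the Newton polygon of $B_N$ then have length one, and $B_N$ splits into
distinct linear factors over $\FF_p(\!(1/\theta)\!)$. The assertion on
$\mathcal L_N$ follows from~\eqref{eq:factor}.
\end{proof}

\begin{rem}[The case $q=p$]
\label{rem:prime}
When $b=1$, Theorem~\ref{thm:optimal} is easy. The path $(u-1,u)$ is proper
for $1\leq u\leq r$. Its weight $\lambda_u=g_0((p-1)u+1)$ increases strictly
with $u$ and exceeds $d_0(1)$. A path $(v,u)$ with $u-v\geq 2$ has weight at
most $\lambda_u+(u-v-1)d_0(1)$, which is less than
$\lambda_{v+1}+\cdots+\lambda_u$. Hence optimal configurations are short. They
contain $(u-1,u)$ if $\lambda_u>z$, and they do not if $\lambda_u<z$. This
recovers the result of~\cite{ANT}, the degrees of the roots being the
$\lambda_u$.
\end{rem}

From now on, we assume that $b\geq 2$ and we fix $z>0$.

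\section{Moves on families of paths}
\label{sec:moves}

\subsection{Sorting and rectifying}

\begin{lem}
\label{lem:sort}
Let $\gamma^1,\ldots,\gamma^k$ be arbitrary paths on the same interval, and
let $\tilde\gamma^n_j$ be the $n$-th smallest of the integers
$\gamma^1_j,\ldots,\gamma^k_j$. Then the $\tilde\gamma^n$ are paths, they are
proper if all the $\gamma^n$ are, and
$\sum_nw(\tilde\gamma^n)\geq\sum_nw(\gamma^n)$.
\end{lem}

\begin{proof}
In each colour, one reaches the increasing matching by a sequence of
replacements of the form~\eqref{eq:uncross}. Each of them replaces two
integers by two integers lying between them and having the same sum. We
conclude by the concavity of $g_j$.
\end{proof}

In particular, if $\Gamma$ and $\Gamma'$ are families with the same index set,
their termwise minimum $\Gamma\wedge\Gamma'$ and maximum $\Gamma\vee\Gamma'$
are families, and
\begin{equation}
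\label{eq:lattice}
w(\Gamma\wedge\Gamma')+w(\Gamma\vee\Gamma')\geq w(\Gamma)+w(\Gamma').
\end{equation}

The next lemma allows us to ignore properness when we try to improve an
optimal configuration. We shall use it without further mention.

\begin{lem}
An optimal configuration maximizes $w_z$ among all configurations, proper or
not.
\end{lem}

\begin{proof}
Let $C$ be a configuration with $\ell_j(\gamma^n)>a_j$, where $n$ is maximal
for the given $j$. Then $\gamma^n_j+1$ is a vacancy at level $j$. Indeed
$\gamma^n_j+1\leq p\gamma^n_{j+1}-a_j<R_j$, and
$\gamma^{n+1}_j=\gamma^n_j+1$ would give $\ell_j(\gamma^{n+1})>a_j$. We add
$1$ to $\gamma^n_j$. If $j=0$ and $\gamma^n_b$ was equal to $\gamma^n_0+1$, we
also add $1$ to $\gamma^n_b$. The result is a configuration, whose weight is
not smaller and whose size is not larger. After finitely many such steps, we
reach a proper configuration.
\end{proof}

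\subsection{Pushing and shortening}

Let $\gamma^n$ be a path in a family, and assume that there is a vacancy above
$\gamma^n_j$ at level $j$. To \emph{push $\gamma^n$ at level $j$} is to add $1$
to $\gamma^m_j$ for all $m\geq n$ such that $\gamma^m_j=\gamma^n_j+m-n$.

\begin{lem}
\label{lem:push}
Push $\gamma^n$ at all the levels of a set $J$. Assume that
$\ell_j(\gamma^n)\geq 1$ for every colour $j$ with $j\in J$ and $j+1\notin J$.
Then the result is a family, and the contribution of colour $j$ to the weight
increases by at least
\[
\begin{cases}
\nu_j(\gamma^n)&\text{if }j\notin J,\ j+1\in J,\\[2pt]
\frac12\,\nu_j(\gamma^n)&\text{if }j\in J,\ j+1\in J,\\[2pt]
-\frac q{q-1}\,d_j\big(\ell_j(\gamma^n)\big)&\text{if }j\in J,\ j+1\notin J.
\end{cases}
\]
\end{lem}

\begin{proof}
Set $\ell=\ell_j(\gamma^n)$. Moving a path at level $j+1$ adds $p$ to
$\ell_j$, and moving it at level $j$ subtracts $1$. This settles the first
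case. If $\gamma^m$ moves at level $j$, then
$\ell_j(\gamma^m)\geq\ell+(p-1)(m-n)$. In the third case, the loss is thus at
most $d_j(\ell)\sum_{i\geq 0}q^{-i}$ by Lemma~\ref{lem:digits}.(i).

In the second case, $\gamma^n$ gains at least $d_j(\ell+1)$. A path $\gamma^m$
loses a term only if it moves at level $j$ and not at level $j+1$. Then $m>n$
and $\ell_j(\gamma^m)\geq\ell+p+(p-1)(m-n)$. The total loss is at most
$d_j(\ell+1)\sum_{i\geq 2}q^{-i}\leq\frac12d_j(\ell+1)$.
\end{proof}

\begin{lem}
\label{lem:shorten}
Let $\alpha\leq\gamma$ be two paths on $[j',b]$ with
$\gamma_b\geq\alpha_b+2$ and $\gamma_{j'}\leq\alpha_{j'}+1$. Let $h$ be the
largest level such that $\gamma_h\leq\alpha_h+1$. The formulas
\[
\beta_b=\gamma_b-1,\qquad\beta_j=\alpha_j+1\quad(h<j<b),\qquad
\beta_j=\gamma_j\quad(j\leq h)
\]
define a path $\beta\leq\gamma$, the \emph{shortening of $\gamma$ along
$\alpha$}. It satisfies
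\begin{equation}
\label{eq:shorten1}
w(\gamma)-w(\beta)\leq\frac{p-1}{q-1}\sum_j\nu_j(\alpha),
\end{equation}
the sum being over the colours $j\geq h$ such that
$\ell_j(\gamma)>\ell_j(\alpha)$. If all the terms of this sum are at most
$D>0$, then
\begin{equation}
\label{eq:shorten2}
w(\gamma)-w(\beta)<\frac p{q-1}\big(1-p^{j'-b}\big)D.
\end{equation}
\end{lem}

\begin{proof}
The colours $j<h$ are not affected. For $h\leq j<b$, we have
$\beta_{j+1}\geq\alpha_{j+1}+1$ and $\beta_j\leq\alpha_j+1$, whence
$\ell_j(\beta)\geq\ell_j(\alpha)+p-1$. So $\beta$ is a path, and the terms
lost in colour $j$ have index at least $\ell_j(\alpha)+p$. By
Lemma~\ref{lem:digits}.(i), their sum is at most
$(p-1)\nu_j(\alpha)\sum_{i\geq 1}q^{-i}$. This inequality is strict if
$\nu_j(\alpha)>0$, because there are finitely many digits. The last assertion
then follows from Lemma~\ref{lem:digits}.(iii).
\end{proof}

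\subsection{Comparing two families}

Let $\Gamma=(\gamma^n)$ and $\bar\Gamma=(\bg^n)$ be two families with the same
index set, such that $\Gamma\leq\bar\Gamma$ termwise. We attach to them the
two numbers
\[
E=\max\big\{\nu_j(\gamma^n)\ \big|\ \ell_j(\gamma^n)<\ell_j(\bg^n)\big\},
\qquad
F=\max\big\{\nu_j(\bg^n)\ \big|\ \gamma^n_j<\bg^n_j\big\},
\]
where $n$ runs over the indices, $j$ runs over the colours, and
$\max\emptyset=0$. Each of them is zero or a power of $p$. When we pass from
$\gamma^n$ to $\bg^n$, every term gained is at most $E$. Every term lost is at
most $F$, since $\ell_j(\bg^n)<\ell_j(\gamma^n)$ forces $\gamma^n_j<\bg^n_j$.
In particular, if both families are proper and $E=F=0$, then
$\ell_j(\gamma^n)=\ell_j(\bg^n)$ for all $n$ and $j$.

We also set
\[
\delta^n_j=\min\big(\bg^n_j-\gamma^n_j,\ \bg^n_j-\bg^{n-1}_j-1\big),
\]
where the second term is omitted if $n$ is the first index.

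\begin{lem}
\label{lem:compare}
\leavevmode
\begin{itemize}
\item[(i)] If $\gamma^n_j<\bg^n_j$, then $\Gamma$ has a vacancy above
$\gamma^n_j$. If moreover $\gamma^n_{j+1}=\bg^n_{j+1}$, then
$\ell_j(\gamma^n)\geq 1$ and $d_j(\ell_j(\gamma^n))\leq F$.
\item[(ii)] If $F>0$ and the maximum defining $F$ is attained at $(n,j)$, then
$\delta^n_j\geq 1$.
\item[(iii)] Let $j$ be a level and let $0\leq\eps_j\leq\delta^n_j$ be an
integer. Set $\eps_h=0$ for $h>j$, and
\[
\eps_h=\min(p\eps_{h+1},\delta^n_h)\qquad\text{for }h<j.
\]
Replacing $\bg^n$ by $\bg^n-\eps$ yields a family $\Gamma'\geq\Gamma$. In each
colour $h<j$, the path loses exactly $p\eps_{h+1}-\eps_h\geq 0$ terms, all of
which are at most $\max(E,F)$. If $j$ is the largest level, then $\max(E,F)$
does not increase when $\bar\Gamma$ is replaced by $\Gamma'$.
\end{itemize}
\end{lem}

We refer to the operation in (iii) as \emph{lowering $\bg^n$ by $\eps_j$ from
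level $j$}.

\begin{proof}
(i) If there were no vacancy above $\gamma^n_j$, there would be no room for
the $\bg^m_j$ with $m\geq n$. Under the second assumption, we have
$\ell_j(\gamma^n)>\ell_j(\bg^n)$, so that $d_j(\ell_j(\gamma^n))$ is a lost
term.

(ii) Otherwise $\bg^{n-1}_j=\bg^n_j-1\geq\gamma^n_j>\gamma^{n-1}_j$ and
$\ell_j(\bg^n)\geq\ell_j(\bg^{n-1})+p-1$. This gives
$F\geq\nu_j(\bg^{n-1})\geq qF$, which is absurd.

(iii) Set $\beta=\bg^n-\eps$. Then $\beta\geq\gamma^n$, and $\beta$ is
strictly above $\bg^{n-1}$ at every level. Let $h<j$ be a colour with
$\eps_h<p\eps_{h+1}$, so that $\eps_h=\delta^n_h$. If $\beta_h=\gamma^n_h$,
then $\ell_h(\beta)\geq\ell_h(\gamma^n)$ and the lost terms are at most $E$.
Otherwise $\beta_h=\bg^{n-1}_h+1>\gamma^n_h$. Then
$\bg^{n-1}_h>\gamma^{n-1}_h$ and $\ell_h(\beta)\geq\ell_h(\bg^{n-1})$, so the
lost terms are at most $F$. In both cases $\ell_h(\beta)\geq 0$.

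If $j$ is the largest level, no $\ell_h$ increases. The sets of pairs over
which $E$ and $F$ are computed can then only shrink, and $\nu_h(\beta)$ is
either $\nu_h(\bg^n)$ or one of the lost terms. This proves the last
assertion.
\end{proof}

\subsection{A dichotomy}

Let $c$ be the largest index in $[1,b]$ at which the minimum of
$R_1,\ldots,R_b$ is attained, and set $\kappa=R_c-1$.

\begin{deftn}[Full configurations]
A configuration is \emph{full} if none of $1,\ldots,\kappa$ is a vacancy at
level $c$.
\end{deftn}

\begin{prop}
\label{prop:dichotomy}
Let $D$ be the largest digit of $N$. If $z\geq pD/q$, every optimal
configuration is short. If $z<pD/q$, every optimal configuration is full.
\end{prop}

\begin{proof}
Let $C=(\gamma^1,\ldots,\gamma^k)$ be optimal. Suppose first that a path
$\gamma=\gamma^n$ satisfies $\gamma_b\geq\gamma_0+2$. Let $\alpha$ be the
maximum of the path $(\lceil\gamma_0/p^j\rceil)_j$ and, if $n>1$, of
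$\gamma^{n-1}$. Then $\alpha\leq\gamma$, $\alpha_0=\gamma_0$ and
$\alpha_b\leq\gamma_0$. Shortening $\gamma$ along $\alpha$ gives a
configuration of size $|C|-1$. Hence $z<pD/q$ by~\eqref{eq:shorten2}. This
proves the first assertion.

Suppose now that $C$ is not full. Then every level $j\geq 1$ has a nonzero
vacancy. For $j>c$, this follows from $k\leq\kappa<R_j-1$. For $j\leq c$, a
path which is nonzero at level $j$ is nonzero at level $c$, so there are fewer
than $\kappa\leq R_j-1$ such paths. Level $0$ has a vacancy too, since the case
$j=b$ gives $k<r$.

Let $j_1$ be the colour of $D$. Let $j_2<b$ be the largest level at which some
path of $C$ vanishes, with $j_2=0$ if there is none. If $j_1<j_2$, we push
$\gamma^1$ at the levels $j_1+1,\ldots,j_2$. We have $\ell_{j_1}(\gamma^1)=0$
and $\ell_{j_2}(\gamma^1)\geq p$. By Lemma~\ref{lem:push}, the weight increases
by at least $D-D/(q-1)>0$, while the size is unchanged. This is impossible, so
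$j_1\geq j_2$.

Let $\eta$ be the path equal to $0$ at the levels $j\leq j_2$ and to $1$ at
the other levels. It keeps $D$. We have $\gamma^n_j\geq\eta_j+n-1$ for all $n$
and $j$. We add $1$ to $\gamma^n_j$ whenever equality holds, and we insert
$\eta$ as a new first path. At the levels $0$ and $b$, this replaces by $1$ the
zero terms of the nondecreasing sequence
\[
\gamma^1_0,\quad\gamma^1_b-1,\quad\gamma^2_0-1,\quad\gamma^2_b-2,\quad\ldots
\]
Therefore \eqref{eq:interlace} still holds, and the size increases by at most
$1$. The number $\ell_j(\gamma^n)$ decreases only if $\gamma^n_j=\eta_j+n-1$
and $\gamma^n_{j+1}\geq\eta_{j+1}+n$. In that case
$\ell_j(\gamma^n)\geq 1+(p-1)n$, and the single lost term is at most
$d_j(1)/q^n$. By optimality and Lemma~\ref{lem:digits}.(iii), we obtain
\[
z\geq D-\frac1{q-1}\sum_{j=0}^{b-1}d_j(1)\geq D-\frac{pD}{q(p-1)}\geq\frac{pD}q,
\]
where the last inequality uses $q\geq p^2$.
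\end{proof}

\section{Optimal configurations}
\label{sec:proof}

We treat the two cases of Proposition~\ref{prop:dichotomy} in turn.

\subsection{The short case}

The following statement is the counterpart, for paths, of Sheats's theorem on
power sums.

\begin{prop}
\label{prop:short}
Assume that all optimal configurations are short. Then there are at most two
of them and, if there are two, their sizes differ by $1$.
\end{prop}

\begin{proof}
We first show that an optimal configuration is determined by its size, which
is here its number of paths. By Lemma~\ref{lem:sort}, the minimum and the
maximum of two optimal configurations of the same size are optimal. It is
therefore enough to rule out two distinct optimal configurations
$C\leq\bar C$ of the same size.

Since all paths satisfy $\gamma_b=\gamma_0+1$, we regard the levels as integers
modulo $b$, and we always perform the same modification at levels $0$ and $b$.
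This produces short configurations of the same size, so it cannot increase
the weight. Note that
\[
\sum_j\ell_j(\gamma^n)\,p^j=(q-1)\gamma^n_b+1<s .
\]
Hence $\gamma^n$ is determined by the $\ell_j(\gamma^n)$, so that
$\max(E,F)>0$. Moreover, some $\nu_j(\gamma^n)$ is positive. It follows that
$\gamma^n$ and $\bg^n$ agree at some level, for each $n$. Indeed, we could
otherwise push $\gamma^n$ at all levels, and the weight would increase by
Lemma~\ref{lem:push}.

Suppose that $F\geq E$, and let $F$ be attained at $(n,j)$. We lower $\bg^n$
by $1$ from level $j$. If $\eps_0>0$, we also lower it by $\eps_0$ from level
$b$. In the latter case, the level at which $\gamma^n$ and $\bg^n$ agree is
larger than $j$, so the second lowering does not reach level $j+1$. The path
thus gains $F$ in colour $j$. It loses only digits of other colours which are
at most $F$, hence smaller than $F$. The weight increases by
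Lemma~\ref{lem:digits}.(ii), a contradiction.

Therefore $E>0$ and $F\leq E/p$. Let $E$ be attained at $(n,j)$. Then
$\gamma^n_{j+1}<\bg^n_{j+1}$. We push $\gamma^n$ at the levels
$j+1,j+2,\ldots$, stopping just before the first one at which $\gamma^n$ and
$\bg^n$ agree. By Lemmas~\ref{lem:push} and~\ref{lem:compare}.(i), the weight
increases by at least $E-\frac q{q-1}F>0$. This is again a contradiction, and
our first claim is proved.

Now take two optimal configurations of sizes $k<k'$, and sort their $k+k'$
paths as in Lemma~\ref{lem:sort}. Each integer occurs at most twice at each
level. So the sorted paths of odd index form a proper short configuration, and
so do those of even index. Both are optimal. If $k+k'$ were even, they would
have the same size and thus be equal. Every integer would then occur an even
number of times at each level, which contradicts $k\neq k'$. Hence there is at
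most one optimal size of each parity. As $(k+k'\pm1)/2$ are optimal sizes, we
get $k'=k+1$.
\end{proof}

\subsection{The full case}
\label{ssec:full}

Throughout this subsection, we assume that $c<b$ and that all optimal
configurations are full.

\begin{cons}[Left and right parts]
\label{cons:parts}
We renumber the paths of a full configuration so that $\gamma^n_c=n$. If $0$
is a vacancy at level $c$, we let $\gamma^0$ be the zero path. In any case,
$\gamma^0$ vanishes on $[0,c]$. The \emph{left part} of the configuration is
the family $(\gamma^1,\ldots,\gamma^\kappa)$ restricted to $[0,c]$. Its
\emph{right part} is the family $(\gamma^0,\ldots,\gamma^\kappa)$ restricted to
$[c,b]$. We set
\[
x_n=\gamma^n_b-n\quad(0\leq n\leq\kappa),\qquad
y_n=\gamma^n_0-n+1\quad(1\leq n\leq\kappa),
\]
together with $y_0=0$ and $y_{\kappa+1}=r-\kappa$. Then
\begin{equation}
\label{eq:chain}
y_0\leq x_0\leq y_1\leq x_1\leq\cdots\leq y_\kappa\leq x_\kappa\leq y_{\kappa+1},
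\end{equation}
and the size is $\kappa+\sum_{n=0}^\kappa(x_n-y_n)$. We say that the index $n$
is \emph{slack} if $x_n>y_n$.

Conversely, two such families with $\gamma^n_c=n$ which
satisfy~\eqref{eq:chain} come from a full configuration, whose weight is the
sum of their weights. Indeed, if $x_0=0$, then $\gamma^0$ is zero and we
discard it. If $x_0>0$, we extend $\gamma^0$ by zero on $[0,c]$; the other
paths are then positive at level $0$, hence at all levels.
\end{cons}

In this description, Lemma~\ref{lem:sort} shows that the minimum and the
maximum of two optimal configurations are optimal. When $C\leq\bar C$ are two
full configurations, we put a bar on the data attached to $\bar C$.

\begin{lem}
\label{lem:gap}
Let $C\leq\bar C$ be optimal, and let $1\leq n\leq\kappa$ be such that
$\bar x_{n-1}<\bar y_n$. Then $x_n\leq\max(y_n,\bar x_{n-1})$ and
$\bar x_n=\bar y_n$.
\end{lem}

\begin{proof}
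The second assertion is the first one for $C=\bar C$.

For a nondecreasing sequence $x=(x_0,\ldots,x_\kappa)$ of integers in
$[0,r-\kappa]$, let $V(x)$ be the largest weight of a right part with these
values. Such right parts exist: take $\gamma^n_j=n$ for $c\leq j<b$. Write
$\be_n$ for the $n$-th basis vector. We claim that
\begin{equation}
\label{eq:V}
V(x)-V(x-\be_n)\leq\frac{p-1}{q-1}\big(V(x+\be_{n-1})-V(x)\big)
\qquad\text{if }x_{n-1}<x_n .
\end{equation}
To see this, take a right part of weight $V(x)$ and shorten $\gamma^n$ along
$\gamma^{n-1}$. With $h$ as in Lemma~\ref{lem:shorten}, the left-hand side is
at most $\frac{p-1}{q-1}\sum_{j\geq h}\nu_j(\gamma^{n-1})$. On the other hand,
we can add $1$ to $\gamma^{n-1}$ at all levels $j>h$ without meeting
$\gamma^n$. This increases the weight by at least
$\sum_{j\geq h}\nu_j(\gamma^{n-1})$, whence~\eqref{eq:V}.

Suppose now that $x_n>\max(y_n,\bar x_{n-1})$. Let $x^*$ be obtained from $x$
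by replacing $x_{n-1}$ with $\bar x_{n-1}$, so that $x\leq x^*\leq\bar x$. The
optimality of $C$ and $\bar C$, together with~\eqref{eq:lattice}, gives
\begin{gather*}
z\leq V(x)-V(x-\be_n)\leq V(x^*)-V(x^*-\be_n),\\
V(x^*+\be_{n-1})-V(x^*)\leq V(\bar x+\be_{n-1})-V(\bar x)\leq z .
\end{gather*}
Applying \eqref{eq:V} to $x^*$, we find $z\leq\frac{p-1}{q-1}z$, which is
absurd.
\end{proof}

We now fix two distinct optimal configurations $C\leq\bar C$. Our aim is to
show that $|\bar C|=|C|+1$. We define $E$ and $F$ by taking the maximum over
both parts. The two configurations agree at level $c$, so $\max(E,F)>0$.

\begin{lem}
\label{lem:EF}
We have $E>0$ and $F\leq E/p$.
\end{lem}

\begin{proof}
Otherwise $F\geq E$ and $F>0$. Let $F$ be attained at $(n,j)$. In the part
which contains colour $j$, we lower $\bg^n$ by $1$ from level $j$. This gains
$F$ in colour $j$ and loses only digits smaller than $F$. If we are in the
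right part, level $c$ does not move, since $\delta^n_c=0$. In that case, and
also in the left part if $\eps_0=0$, the size is unchanged and the weight
increases by Lemma~\ref{lem:digits}.(ii). This is impossible.

We are left with $j<c$ and $\eps_0\geq 1$. A digit of colour $h<j$ which is at
most $F$ is at most $p^{h-j}F$. The loss in the left part is thus at most
\begin{equation}
\label{eq:leftloss}
\sum_{h<j}(p\eps_{h+1}-\eps_h)\,p^{h-j}F=F-\eps_0\,p^{-j}F .
\end{equation}
The number $\bar y_n$ has become $y'=\bar y_n-\eps_0$, which is at least
$\max(y_n,\bar y_{n-1})$. To restore~\eqref{eq:chain}, we change $\bar x$ into
a sequence $x'$ as follows:
\begin{itemize}
\item if $\bar x_{n-1}=\bar y_n$, we set $x'_{n-1}=y'$;
\item if $\bar x_{n-1}<\bar y_n$, we set $x'_{n-1}=\min(\bar x_{n-1},y')$ and
$x'_n=\max(\bar x_{n-1},y')$.
\end{itemize}
The other entries are unchanged. In both cases \eqref{eq:chain} holds, we have
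$x\leq x'\leq\bar x$, and the sum of the entries has dropped by $\eps_0$; in
the second case, this uses Lemma~\ref{lem:gap}.

We pass from $\bar x$ to $x'$ by $\eps_0$ successive lowerings by $1$ from
level $b$, treating the index $n-1$ first. By Lemma~\ref{lem:compare}.(iii),
each of them loses only digits which are at most $F$. These digits have a
colour larger than $j$, so they are smaller than $p^{-j}F$. By
Lemma~\ref{lem:digits}.(ii), each lowering costs less than $p^{-j}F$. Together
with~\eqref{eq:leftloss}, the total loss is less than $F$. We have again
increased the weight without changing the size, a contradiction.
\end{proof}

We set $L=\frac q{q-1}F$. Lemma~\ref{lem:EF} gives
\begin{equation}
\label{eq:L}
L\leq\frac q{p(q-1)}\,E<E .
\end{equation}

\begin{lem}
\label{lem:next}
Let $n$ be such that $x_n<\bar x_n$, and let $c\leq j<b$. Assume that $C$ has
a vacancy above $\gamma^n$ at each of the levels $j+1,\ldots,b$. Then
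$\nu_j(\gamma^n)\leq z+L$. If $n$ is slack neither in $C$ nor in $\bar C$, then
$\nu_j(\gamma^n)\leq L$.
\end{lem}

\begin{proof}
We start with an observation on the left part. If $y_m<\bar y_m$, we can push
$\gamma^m$ at the levels $0,1,\ldots$, stopping just before the first one at
which $\gamma^m$ and $\bg^m$ agree. By Lemmas~\ref{lem:push}
and~\ref{lem:compare}.(i), this costs at most $L$. It adds $1$ to the $y_{m'}$
with $m'\geq m$ which are equal to $y_m$.

We push $\gamma^n$ at the levels $j+1,\ldots,b$, which gains at least
$\nu_j(\gamma^n)$. If $y_{n+1}=x_n$, then $y_{n+1}<\bar x_n\leq\bar y_{n+1}$.
In that case $n<\kappa$, and we also apply the observation with $m=n+1$.
Altogether, we have added $1$ to the terms of~\eqref{eq:chain} from $x_n$
onwards which are equal to $x_n$. We obtain a configuration of size at most
$|C|+1$, whence the first assertion.

If $n$ is slack neither in $C$ nor in $\bar C$, then
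$y_n=x_n<\bar x_n=\bar y_n$, and we apply the observation with $m=n$ instead.
The modified terms of~\eqref{eq:chain} now start at $y_n$, so the size does
not increase.
\end{proof}

\begin{lem}
\label{lem:E}
We have $E\leq z+L$. Moreover, there is an index $n$ with $x_n<\bar x_n$ which
is slack in $C$ or in $\bar C$.
\end{lem}

\begin{proof}
Let $E$ be attained at $(n,j)$, so that $\gamma^n_{j+1}<\bg^n_{j+1}$. Suppose
that $\gamma^n$ and $\bg^n$ agree at some level larger than $j+1$. We push
$\gamma^n$ at the levels $j+1,j+2,\ldots$, stopping just before the first such
level. The levels $0$, $c$ and $b$ are not affected, and the weight increases
by at least $E-L>0$. This is impossible. Hence $\gamma^n<\bg^n$ at all the
levels $j+1,\ldots,b$; in particular $j\geq c$ and $x_n<\bar x_n$. We conclude
by Lemma~\ref{lem:compare}.(i), Lemma~\ref{lem:next} and~\eqref{eq:L}.
\end{proof}

\begin{lem}
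\label{lem:nested}
In every optimal configuration, we have
$\ell_j(\gamma^{n-1})\leq\ell_j(\gamma^n)$ for $1\leq n\leq\kappa$ and
$c\leq j<b$.
\end{lem}

\begin{proof}
Two optimal configurations with the same sequence $x$ are equal: otherwise
Lemma~\ref{lem:E} would apply to their minimum and their maximum.

Set $\Delta=\gamma^n-\gamma^{n-1}$ and
$\lambda_h=p\Delta_{h+1}-\Delta_h=\ell_h(\gamma^n)-\ell_h(\gamma^{n-1})$.
Suppose that $\lambda_j<0$. We define $\eps$ on $[c,b]$ by $\eps_h=0$ for
$h>j$, by $\eps_j=1$, and by
\[
\eps_h=\max\big(0,\ p\eps_{h+1}-\max(0,\lambda_h)\big)\qquad\text{for }h<j.
\]
We claim that $2\eps_h<\Delta_h$ for all $h$. This is clear if $\eps_h=0$. For
$h=j$, it follows from $\Delta_j>p\Delta_{j+1}\geq 2$. If $h<j$ and
$\eps_h>0$, descending induction gives
\[
\Delta_h\geq p(\Delta_{h+1}-\eps_{h+1})+\eps_h>p\eps_{h+1}+\eps_h\geq 2\eps_h .
\]
As $\Delta_c=1$, we deduce that $\eps_c=0$.

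In the right part, we replace $\gamma^{n-1}$ and $\gamma^n$ by
$\gamma^{n-1}+\eps$ and $\gamma^n-\eps$. The claim shows that they do not
meet. In each colour $h$, the number $p\eps_{h+1}-\eps_h$ lies between $0$ and
$\lambda_h$. So the new paths are proper and, by concavity, the weight does
not decrease. We obtain a second optimal configuration with the same $x$, a
contradiction.
\end{proof}

By Lemma~\ref{lem:E}, there is a smallest index $n_0$ such that
$x_{n_0}<\bar x_{n_0}$.

\begin{lem}
\label{lem:slack}
No index $m>n_0$ is slack in $C$ or in $\bar C$. If $n_0$ is slack in
$\bar C$, then $\bar x_{n_0}=x_{n_0}+1$.
\end{lem}

\begin{proof}
Set $D=z+L$, so that $F\leq E\leq D$. If the lemma fails, we are in one of the
three cases below. In each of them, we shorten a path of slack index in the
right part of $C$ or $\bar C$, along a path $\alpha$ for which all the terms
in~\eqref{eq:shorten1} are at most $D$. The result is a configuration whose
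size is smaller by $1$. Since $c\geq 1$, optimality, \eqref{eq:shorten2}
and~\eqref{eq:L} then give
\[
D=z+L<\frac1{q-1}\Big(p-\frac{p^2}q+\frac qp\Big)D .
\]
This is a contradiction. Indeed, the factor in front of $D$ is at most $1$ if
and only if $(p-1)(q/p-1)\geq 2-p^2/q$. This is an equality for $q=4$, and its
left-hand side is at least $3$ for all other $q$.

In what follows, $h$ is the level defined in Lemma~\ref{lem:shorten}.

\smallskip
\emph{Case 1: some $m>n_0$ is slack in $C$.} We shorten $\gamma^m$ along
$\alpha=\gamma^{m-1}$. At each level larger than $h$, there is a vacancy
between these two paths, hence above $\gamma^{n_0}$. For $j\geq h$,
Lemmas~\ref{lem:nested} and~\ref{lem:next} give
$\nu_j(\alpha)\leq\nu_j(\gamma^{n_0})\leq D$.

\smallskip
\emph{Case 2: some $m>n_0$ is slack in $\bar C$.} We shorten $\bg^m$ along
$\alpha=\bg^{m-1}$. Write $\gamma=\gamma^{n_0}$ and $\bg=\bg^{n_0}$. By
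Lemma~\ref{lem:nested}, it is enough to show that $\nu_j(\bg)\leq E$ for
$j\geq h$. If $\gamma_j<\bg_j$, we even have $\nu_j(\bg)\leq F$. Otherwise,
since $\gamma_b<\bg_b$, there is a colour $i\geq j$ with $\gamma_i=\bg_i$ and
$\gamma_{i+1}<\bg_{i+1}$. Then $\ell_i(\bg)\geq\ell_i(\gamma)+p$, whence
$d_i(\ell_i(\bg))\leq E/q$. If $i=j$, we are done. If $i>j$, we push $\bg$ in
$\bar C$ at the levels $j+1,\ldots,i$, where there are vacancies between
$\bg^{m-1}$ and $\bg^m$. The size is unchanged, so Lemma~\ref{lem:push} gives
$\nu_j(\bg)\leq E/(q-1)$.

\smallskip
\emph{Case 3: $m=n_0$ is slack in $\bar C$ and $\bar x_m\geq x_m+2$.} We
shorten $\bg^m$ along $\alpha=\gamma^m\vee\bg^{m-1}$, or along
$\alpha=\gamma^0$ if $m=0$. The two assumptions ensure that
$\bg^m_b\geq\alpha_b+2$. Let $j$ be a colour with
$\ell_j(\bg^m)>\ell_j(\alpha)$. If $\alpha_j=\gamma^m_j$, then
$\ell_j(\alpha)\geq\ell_j(\gamma^m)$, and so $\nu_j(\alpha)\leq E$. Otherwise
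$\alpha_j=\bg^{m-1}_j>\gamma^m_j>\gamma^{m-1}_j$ and
$\ell_j(\alpha)\geq\ell_j(\bg^{m-1})$, and so $\nu_j(\alpha)\leq F$.
\end{proof}

\begin{prop}
\label{prop:full}
We have $|\bar C|=|C|+1$.
\end{prop}

\begin{proof}
We first show that $y_m=\bar y_m$ for all $m\leq n_0$. Suppose that
$y_m<\bar y_m$. Then $m\geq 1$ and $\bar x_{m-1}=x_{m-1}\leq y_m<\bar y_m$.
Lemma~\ref{lem:gap} gives $x_m=y_m$ and $\bar x_m=\bar y_m$. Hence $m=n_0$,
and this index is slack neither in $C$ nor in $\bar C$. By
Lemma~\ref{lem:slack}, the same holds for all larger indices. This contradicts
Lemma~\ref{lem:E}.

It follows that $\bar x_{n_0}>x_{n_0}\geq y_{n_0}=\bar y_{n_0}$. So $n_0$ is
slack in $\bar C$, and $\bar x_{n_0}=x_{n_0}+1$ by Lemma~\ref{lem:slack}. For
$m<n_0$, we have $x_m=\bar x_m$ and $y_m=\bar y_m$. For $m>n_0$, we have
$x_m-y_m=\bar x_m-\bar y_m=0$. The formula for the size in
Construction~\ref{cons:parts} gives the result.
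\end{proof}

\subsection{Proof of Theorem~\ref{thm:optimal}}

The case $b=1$ was settled in Remark~\ref{rem:prime}, so we keep assuming
$b\geq 2$.

If all optimal configurations are short, the first assertion of the theorem is
Proposition~\ref{prop:short}. Otherwise, they are all full by
Proposition~\ref{prop:dichotomy}. We then have $c<b$, because for $c=b$ a full
configuration has $r$ paths and is short. The set of optimal configurations is
stable under minimum and maximum, so it has a least and a greatest element. If
these are distinct, their sizes differ by $1$ by Proposition~\ref{prop:full}.
By the same proposition, a third optimal configuration would force them to
differ by $2$. This proves the first assertion.

Finally, suppose that $z<1$ and let $C$ be optimal. The largest digit of $N$
is at least $q$, so $C$ is full by Proposition~\ref{prop:dichotomy}. If $c=b$,
then $|C|=r$. If $c<b$ and $|C|<r$, there is an index $n$ with $x_n<y_{n+1}$,
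and $\gamma^n_b+1$ is a vacancy of the right part at level $b$.

Assume that $\gamma^n_{j+1}+1$ is a vacancy at level $j+1$ and that
$\ell_j(\gamma^n)=a_j$. Then $\gamma^n_j+1$ is a vacancy at level $j$, because
\[
\gamma^{n+1}_j\geq p\gamma^{n+1}_{j+1}-a_j\geq\gamma^n_j+2p ,
\]
where $\gamma^{\kappa+1}_j$ is to be read as $R_j$. The right part has no
vacancy at level $c$. Hence there is a colour $j\geq c$ with
$\ell_j(\gamma^n)<a_j$, such that $\gamma^n_h+1$ is a vacancy at every level
$h>j$. Adding $1$ to $\gamma^n$ at these levels increases the size by $1$, and
it increases the weight by at least $\nu_j(\gamma^n)\geq 1>z$. This
contradicts the optimality of $C$. Therefore $|C|=r$. \qed

\end{document}
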